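\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}

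\title[Mori cones of smooth spherical varieties]{Mori cones of smooth projective spherical varieties of given Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integer hull of any bounded integer program in $d$ non-negative variables gives a face of the Mori cone of a smooth Fano spherical variety of Picard number $d+1$. Hence Batyrev's boundedness conjecture, a theorem for toric varieties, fails for spherical varieties in every Picard number at least four. We prove that extremal rays are bounded in number once the number of spherical roots is also fixed, and that in Picard number two the nef cone is always generated by a basis of the Picard group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\Cbb$. The letter $G$ stands for a connected reductive group and $B$ for a Borel subgroup of $G$. Our subject is the extent to which the Picard number controls the Mori theory of a smooth projective spherical variety.

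\subsection{About spherical varieties of small Picard number}

A normal $G$-variety is \emph{spherical} if it has an open $B$-orbit. Its open $G$-orbit determines a finite set of weights, the \emph{spherical roots}. This set is empty exactly for horospherical varieties, which include toric varieties and flag varieties. The Mori cone $\NE(X)$ of a projective spherical variety $X$ is polyhedral, and all its faces can be contracted \cite{Bri93}. So its extremal rays list the possible first steps of a Log Minimal Model Program from $X$.

In the classes studied so far, smoothness and a small Picard number are strong constraints, whatever the dimension.
\begin{itemize}[label=$\ast$]
\item Smooth projective toric varieties are classified in Picard number two \cite{Kle88} and three \cite{Bat91}.
\item Batyrev \cite{Bat91} conjectured that the number of primitive collections of a smooth projective toric variety is bounded in terms of its Picard number. Choi and Park proved it \cite{CP17}. In particular, the number of extremal rays is bounded in terms of the Picard number.
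\item In Picard number one, the smooth projective horospherical varieties \cite{Pas09} and symmetric varieties \cite{Ruz11} are classified.
\item In Picard number two, so are the smooth projective rational varieties with a torus action of complexity one \cite{FHN18} and the smooth projective horospherical varieties \cite{Pas20}. The study of the Log MMP in \cite{Pas20} starts from the fact that the nef cone is generated by a basis of the Picard group.
\end{itemize}
To carry this program over to all spherical varieties and all Picard numbers, one needs to know which Mori cones occur. In particular, does the Picard number still bound the number of extremal rays?

\subsection{Statement of the results}

The answer is negative, even for Fano varieties, because these Mori cones contain integer programming. We write $N_1(X)=\Hom(\Pic(X),\Zbb)$ and $\Nbb=\Zbb_{\geq 0}$.

\begin{teo}\label{th:universal}
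Let $d\geq 2$, and let $\Pi\subset\Rbb^d_{\geq 0}$ be the set of non-negative solutions of a system of affine equations with integer coefficients. Suppose that $\Pi$ is bounded and contains a non-zero integer point.

Then there exist a smooth Fano spherical variety $X$ with $\Pic(X)\simeq\Zbb^{d+1}$ and an isomorphism $N_1(X)\simeq\Zbb^d\times\Zbb$ under which the cone generated by $(\Pi\cap\Zbb^d)\times\{1\}$ is a face of $\NE(X)$.
\end{teo}

\begin{teo}\label{th:many}
For any $\rho\geq 4$ there exists $\delta>0$ with the following property. For every large enough $n$, there is a smooth Fano spherical variety of Picard number $\rho$ and of dimension at most $n$ that has at least $\delta(\log n)^{\rho-3}$ extremal rays.
\end{teo}

The next theorem applies to all smooth projective spherical varieties. It shows that, in fixed Picard number, many extremal rays require both many spherical roots and a color that contains a $G$-orbit. (Recall that $X$ is \emph{toroidal} if no color contains a $G$-orbit.)

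\begin{teo}\label{th:bound}
Let $X$ be a smooth projective spherical variety of dimension $n\geq 1$ and Picard number $\rho$, with $s$ spherical roots.
\begin{enumerate}
\item Let $K=\min\{2n,\,7^s s!\}$. If $X$ is toroidal, one may also take $K=2$. Then the primitive generators of the extremal rays of $\NE(X)$ are pairwise distinct modulo $(K+1)N_1(X)$. In particular, $X$ has at most $(K+1)^\rho-1$ extremal rays.
\item If $\rho=2$, the nef cone of $X$ is generated by two globally generated $B$-stable prime divisors that form a basis of $\Pic(X)$.
\end{enumerate}
\end{teo}

\begin{rem}
\leavevmode
\begin{enumerate}
\item For $s=0$, Theorem~\ref{th:bound}(2) is the result of \cite{Pas20} recalled above. It does not extend to $\rho=3$ (Example~\ref{ex:small}).
\item Several questions remain open. We do not know whether the number of extremal rays is bounded when $\rho=3$. For $\rho\geq 4$, there is a gap between our lower bound, a power of $\log n$, and our upper bound, a power of $n$. Nor do we classify the smooth projective spherical varieties of Picard number two.
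\end{enumerate}
\end{rem}

\begin{rem}
The varieties of Theorem~\ref{th:universal} are quotients of products of Grassmannians by $\Cbb^*$. For a single Grassmannian, these quotients were studied by Thaddeus \cite{Tha99}. For several factors, we find that the nef cone is the cone of affine inequalities that cut out a given set of points of a grid. Such cones appear in the theory of threshold functions, where the order of growth in Theorem~\ref{th:many} is known \cite{SZ98}. That one equation in three variables can have an integer hull with arbitrarily many vertices goes back to Rubin \cite{Rub70}. In Theorem~\ref{th:bound}(1), the use of congruences is inspired by the argument modulo~$2$ of \cite{CP17}.
\end{rem}

Section~\ref{sec:known} collects the facts on spherical varieties that we need. Section~\ref{sec:bound} contains the proof of Theorem~\ref{th:bound}. In Section~\ref{sec:quotients} we define the quotients and compute their Mori cones and canonical classes. Theorems~\ref{th:universal} and~\ref{th:many} are deduced in Section~\ref{sec:proofs}.

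\section{Some known results on spherical varieties}\label{sec:known}

Throughout this section and the next one, $X$ is a smooth projective spherical $G$-variety. General references are \cite{Kno91} and \cite{Tim11}.

\subsection{Valuations, spherical roots and closed orbits}

Let $M$ be the lattice of weights of the $B$-eigenvectors in $\Cbb(X)$, and let $N$ be its dual. Let $\Dc$ be the finite set of $B$-stable prime divisors of $X$. Those that are not $G$-stable are the \emph{colors}. The order of vanishing along $D\in\Dc$ defines $\nu(D)\in N$. For $m\in M_\Qbb$ we put
$$\dv(m)=\sum_{D\in\Dc}\langle\nu(D),m\rangle D.$$
By \cite{Bri89}, there is an exact sequence
\begin{equation}\label{eq:pic}
0\longrightarrow M\xrightarrow{\ \dv\ }\Zbb^{\Dc}\longrightarrow\Pic(X)\longrightarrow 0.
\end{equation}

The set $\Sigma$ of spherical roots consists of linearly independent primitive elements of $M$. The cone of $G$-invariant valuations is
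$$\Vc=\{v\in N_\Qbb\mid \langle v,\tau\rangle\leq 0\text{ for all }\tau\in\Sigma\}.$$
It has non-empty interior, and it contains $\nu(D)$ whenever $D$ is $G$-stable.

For a closed $G$-orbit $Y$, let $\Dc_Y$ be the set of $D\in\Dc$ that contain $Y$. Put $\Jc_Y=\Dc\setminus\Dc_Y$ and $\Cc_Y=\Cone(\nu(E)\mid E\in\Dc_Y)$. Luna--Vust theory and the criterion for local factoriality give the following.

\begin{teo}[see \cite{Kno91} and \cite{Bri89}]\label{th:LV}
For any closed orbit $Y$, the family $(\nu(E))_{E\in\Dc_Y}$ is a basis of $N$, and the interior of $\Cc_Y$ meets $\Vc$. The cones $\Cc_Y$ cover $\Vc$.
\end{teo}

We use the list of spherical roots only through two numerical bounds.

\begin{lem}\label{lem:values}
Let $\tau\in\Sigma$. Then $|\langle\nu(D),\tau\rangle|\leq 7$ for every color $D$, and
$$\sum_{D\in\Dc}\max\{\langle\nu(D),\tau\rangle,0\}\leq 2.$$
\end{lem}

\begin{proof}
We use the description of colors and the table of spherical roots in \cite{Lun01} and \cite[Section~30]{Tim11}. Every color is moved by a simple root $\alpha$, and there are three cases.
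\begin{itemize}[label=$\ast$]
\item If $\alpha\in\Sigma$, then $\alpha$ moves two colors $D^\pm$, and $\nu(D^+)+\nu(D^-)=\alpha^\vee|_M$. Moreover $\langle\nu(D^\pm),\tau\rangle\leq 1$, with equality only if $\tau$ is a simple root that moves $D^\pm$.
\item If $2\alpha\in\Sigma$, then $\alpha$ moves one color $D$, and $\nu(D)=\frac12\alpha^\vee|_M$.
\item Otherwise $\alpha$ moves one color $D$, and $\nu(D)=\alpha^\vee|_M$.
\end{itemize}
The table shows that $\langle\alpha^\vee,\tau\rangle\geq -6$ for all simple roots $\alpha$. So all the values of colors on $\tau$ are at least $-7$.

It also gives the positive values. If $\tau$ is a simple root, or the sum of the simple roots of a subdiagram of type $A$, at most two colors are positive on $\tau$, with value $1$. In the other cases at most one color is positive on $\tau$, with value at most $2$. (When $\tau$ is proportional to a sum of two orthogonal simple roots, these two roots move the same color.) Finally, $G$-stable divisors are non-positive on $\tau$.
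\end{proof}

\subsection{The nef cone and the Mori cone}

Let $Y$ be a closed orbit. By \eqref{eq:pic} and Theorem~\ref{th:LV}, the classes of the elements of $\Jc_Y$ form a basis of $\Pic(X)$. We denote the dual basis of $N_1(X)$ by $(\gamma_{Y,D})_{D\in\Jc_Y}$. Let $(f_E)_{E\in\Dc_Y}$ be the basis of $M$ dual to $(\nu(E))_{E\in\Dc_Y}$. Since $\gamma_{Y,D}\cdot\dv(f_E)=0$, we have
\begin{equation}\label{eq:degree}
\gamma_{Y,D}\cdot E=-\langle\nu(D),f_E\rangle\qquad\text{for all }E\in\Dc_Y.
\end{equation}

\begin{prop}[see \cite{Bri89} and \cite{Bri93}]\label{prop:nef}
We have $\Nef(X)=\bigcap_Y\Cone(\Jc_Y)$, where $Y$ runs over the closed orbits, and every nef divisor is globally generated. Dually, $\NE(X)$ is generated by the $\gamma_{Y,D}$.
\end{prop}

\begin{proof}
The base locus of a complete linear system is $G$-stable, so it is empty if and only if it contains no closed orbit. By complete reducibility, it does not contain $Y$ if and only if some $B$-stable member of the system does not contain $Y$. This means that the class lies in $\Cone(\Jc_Y)$. Hence the globally generated classes are the lattice points of $\bigcap_Y\Cone(\Jc_Y)$. This closed rational cone contains the ample classes and consists of nef classes.
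\end{proof}

In particular, an ample class has positive coordinates in every basis $\Jc_Y$. Also, the primitive generator of any extremal ray is one of the $\gamma_{Y,D}$.

\section{Upper bounds for the number of extremal rays}\label{sec:bound}

Let $\gamma=\gamma_{Y,D}$ be the primitive generator of an extremal ray. Fix a rational class $A_0$ in the relative interior of the facet $\Nef(X)\cap\gamma^\perp$. This facet has dimension $\rho-1$ and lies in $\Cone(\Jc_Y\setminus\{D\})$. Therefore
\begin{equation}\label{eq:facet}
A_0=\sum_{D'\in\Jc_Y\setminus\{D\}}a^0_{D'}D'\qquad\text{with all }a^0_{D'}>0.
\end{equation}
Our main task is to bound $\gamma\cdot E$ from above for all $E\in\Dc$.

\subsection{A bound in terms of the spherical roots}

Let $\mathcal T\subset M_\Qbb$ be the cone generated by $-\Sigma$ and by the $f_E$ with $E\in\Dc_Y$. Its dual cone is $\Cc_Y\cap\Vc$, which has non-empty interior by Theorem~\ref{th:LV}. So $\mathcal T$ contains no line.

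\begin{defi}
A divisor $E\in\Dc_Y$ is \emph{exchangeable} if $f_E$ generates an extremal ray of $\mathcal T$ that contains no element of $-\Sigma$.
\end{defi}

Thus $\mathcal T$ is generated by $-\Sigma$ and by the $f_E$ with $E$ exchangeable.

\begin{lem}\label{lem:exchange}
If $E$ is exchangeable, then $\gamma\cdot E\leq 1$.
\end{lem}

\begin{proof}
Suppose that $\gamma\cdot E>0$. Let $A=A_0+\epsilon A_1$, with $A_1$ ample and $\epsilon>0$ small and rational. Write $A=\sum_{D'\in\Dc}a_{D'}D'$, with $a_{D'}=0$ for $D'\in\Dc_Y$, and put
$$Q=\{m\in M_\Qbb\mid \langle\nu(D'),m\rangle+a_{D'}\geq 0\text{ for all }D'\in\Dc\}.$$
For each closed orbit $Y'$, let $m_{Y'}$ be the point such that $A+\dv(m_{Y'})$ is supported on $\Jc_{Y'}$. Since $A$ is ample, $m_{Y'}$ lies in $Q$, and the inequalities that are equalities at $m_{Y'}$ are exactly those indexed by $\Dc_{Y'}$. In particular $m_{Y'}$ is a vertex of $Q$. Note that $m_Y=0$ and $Q\subset\mathcal T$.

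We claim that
\begin{equation}\label{eq:hull}
Q\subset\Conv(m_{Y'}\mid Y'\text{ closed})-\Cone(\Sigma).
\end{equation}
Otherwise there exist $m\in Q$ and $v\in N_\Qbb$ such that $\langle v,m\rangle<\langle v,m_{Y'}-\sigma\rangle$ for all $Y'$ and all $\sigma\in\Cone(\Sigma)$. Then $v\in\Vc$, so $v\in\Cc_{Y'}$ for some $Y'$. But every element of $\Cc_{Y'}$ attains its minimum on $Q$ at $m_{Y'}$, a contradiction.

A small positive multiple of $f_E$ lies in $Q$. Decompose it according to \eqref{eq:hull}. All the terms lie in $\mathcal T$, hence on the extremal ray generated by $f_E$. This ray contains no element of $-\Sigma$. So $m_{Y'}=\mu f_E$ for some $Y'$ and some $\mu>0$. Since $m_{Y'}$ is a vertex, $\mu$ is the largest number such that $\mu f_E\in Q$.

When $\epsilon$ tends to $0$, so does $a_D$, whereas the other $a_{D'}$ with $D'\in\Jc_Y$ have positive limits by \eqref{eq:facet}. By \eqref{eq:degree}, for small $\epsilon$ we therefore have $\mu=a_D/(\gamma\cdot E)$, and
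$$\Dc_{Y'}=(\Dc_Y\setminus\{E\})\cup\{D\}.$$
The images under $\nu$ of these divisors form a basis of $N$. Hence $\langle\nu(D),f_E\rangle=\pm1$, and $\gamma\cdot E=1$.
\end{proof}

\begin{prop}\label{prop:roots}
For all $E\in\Dc$ we have $\gamma\cdot E\leq 7^s s!$. If $X$ is toroidal, then $\gamma\cdot E\leq 2$.
\end{prop}

\begin{proof}
If $E\in\Jc_Y$ or if $E$ is exchangeable, then $\gamma\cdot E\leq 1$. So let $E\in\Dc_Y$ be non-exchangeable. This forces $s\geq 1$. Let $\mathcal S$ be the cone of all $\sigma=\sum_{\tau\in\Sigma}n_\tau\tau$, with $n_\tau\geq 0$, such that
\begin{itemize}[label=$\ast$]
\item $\langle\nu(E'),\sigma\rangle\geq 0$ for all exchangeable $E'$;
\item $\langle\nu(E'),\sigma\rangle=0$ for all non-exchangeable $E'\in\Dc_Y\setminus\{E\}$.
\end{itemize}
We can write $f_E=\sum c_{E'}f_{E'}-\sigma$, where the sum runs over the exchangeable $E'$, the $c_{E'}$ are non-negative, and $\sigma\in\Cone(\Sigma)$. Then $\sigma\in\mathcal S$ and $\langle\nu(E),\sigma\rangle=-1$. So $\nu(E)$ is negative on some extremal ray of $\mathcal S$.

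If $E'$ is $G$-stable, then $\nu(E')$ is non-positive on $\Sigma$, and the condition attached to $E'$ only says that some of the $n_\tau$ vanish. By Lemma~\ref{lem:values}, the cone $\mathcal S$ is thus defined by linear forms in the $n_\tau$ with integer coefficients of absolute value at most $7$. By Cramer's rule, our extremal ray has a generator $\sigma_0=\sum n_\tau\tau$ with integer coefficients
$$0\leq n_\tau\leq 7^{s-1}(s-1)!.$$
If $X$ is toroidal, then $\mathcal S$ is a face of $\Cone(\Sigma)$, and we take $\sigma_0\in\Sigma$.

Put $e=-\langle\nu(E),\sigma_0\rangle$, a positive integer. The relation $\gamma\cdot\dv(\sigma_0)=0$ and Lemmas~\ref{lem:exchange} and~\ref{lem:values} give
\begin{align*}
e\,(\gamma\cdot E)&=\langle\nu(D),\sigma_0\rangle+\sum_{E'\text{ exchangeable}}\langle\nu(E'),\sigma_0\rangle\,(\gamma\cdot E')\\
&\leq\sum_{D'\in\Dc}\max\{\langle\nu(D'),\sigma_0\rangle,0\}\ \leq\ 2\sum_{\tau\in\Sigma}n_\tau.
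\end{align*}
The last term is at most $7^s s!$, and it equals $2$ in the toroidal case.
\end{proof}

\subsection{A bound in terms of the dimension}

The log canonical pairs in the next proof are of the kind used in \cite{AB04}.

\begin{prop}\label{prop:dimension}
For all $E\in\Dc$ we have $\gamma\cdot E\leq 2n$.
\end{prop}

\begin{proof}
Let $\pi:\tilde X\to X$ be an equivariant birational morphism with $\tilde X$ smooth, projective and toroidal. The sum $\partial$ of the $G$-stable prime divisors of $\tilde X$ has simple normal crossings. The colors $\tilde D$ of $\tilde X$ are globally generated. By \cite{Bri97},
$$-K_{\tilde X}\sim\partial+\sum b_{\tilde D}\tilde D\qquad\text{with integers }b_{\tilde D}\geq 1.$$
Replace each $b_{\tilde D}\tilde D$ by the sum of $b_{\tilde D}$ general members of $|\tilde D|$. By Bertini's theorem we obtain a reduced anticanonical divisor $\tilde\Delta$ with simple normal crossings. Put $\Delta=\pi_*\tilde\Delta$. Then $K_X+\Delta\sim 0$ and $K_{\tilde X}+\tilde\Delta=\pi^*(K_X+\Delta)$, so $(X,\Delta)$ is log canonical.

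Whether $E$ is a color or not, we can write $\Delta=\Delta'+H$ with $\Delta'$ and $H$ effective and $H\sim E$. The pair $(X,\Delta')$ is log canonical and $K_X+\Delta'\sim -E$. Now, for a projective log canonical pair of dimension $n$, every $(K_X+\Delta')$-negative extremal ray contains a curve $C$ with $-(K_X+\Delta')\cdot C\leq 2n$ \cite[Theorem~1.1]{Fuj11}. If $\gamma\cdot E>0$, this applies to the ray of $\gamma$. The class of $C$ is a positive integer multiple of $\gamma$, so $\gamma\cdot E\leq 2n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:bound}}

(1) Let $\gamma'\neq\gamma$ be the primitive generator of another extremal ray. Then $\gamma'\cdot A_0>0$. By \eqref{eq:facet}, there exists $E\in\Jc_Y\setminus\{D\}$ with $\gamma'\cdot E>0$. Propositions~\ref{prop:roots} and~\ref{prop:dimension}, applied to $\gamma'$, give
$$\gamma\cdot E=0<\gamma'\cdot E\leq K.$$
So $\gamma$ and $\gamma'$ are distinct modulo $K+1$. They are also non-zero modulo $K+1$, since they are primitive.

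(2) The elements of $\Dc$ have positive degree with respect to a polarization, so their classes lie in an open half-plane of $\Pic(X)_\Qbb$. Orient $\Pic(X)$. For $u,v$ in this half-plane, write $u<v$ if $\det(u,v)>0$.

Let $Y$ and $Y'$ be closed orbits. Write $\Jc_Y=\{L,R\}$ and $\Jc_{Y'}=\{L',R'\}$, with $\det(L,R)=\det(L',R')=1$. Both cones $\Cone(\Jc_Y)$ and $\Cone(\Jc_{Y'})$ contain the ample cone. If neither contains the other, then $L<L'<R<R'$, after exchanging $Y$ and $Y'$ if necessary. The Pl\"ucker relation then gives
$$1=\det(L,R)\det(L',R')=\det(L,L')\det(R,R')+\det(L,R')\det(L',R)\geq 2,$$
which is absurd. So the cones $\Cone(\Jc_Y)$ are totally ordered by inclusion. By Proposition~\ref{prop:nef}, the smallest one is $\Nef(X)$, and its two generators are globally generated.\qed

\section{A family of smooth spherical varieties}\label{sec:quotients}

\subsection{Definition and first properties}

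Fix positive integers $d$, $a_1,\dots,a_d$ and $c$, and write $a=(a_1,\dots,a_d)$. Fix also integers
$$r>c\qquad\text{and}\qquad p_i,\,q_i>r\quad(1\leq i\leq d).$$
We cut the grid $\{0,\dots,r\}^d$ into two parts,
$$S_-=\{\kappa\mid a\cdot\kappa\leq c\}\qquad\text{and}\qquad S_+=\{\kappa\mid a\cdot\kappa\geq c+1\}.$$
The origin lies in $S_-$. Any point with a coordinate equal to $r$ lies in $S_+$.

Let $V_i=V_i^-\oplus V_i^+$, with $\dim V_i^-=p_i$ and $\dim V_i^+=q_i$. Put
$$Z=\prod_{i=1}^d\Gr(r,V_i)\qquad\text{and}\qquad G=\prod_{i=1}^d\GL(V_i^-)\times\GL(V_i^+).$$
Let $\Cbb^*$ act with weight $0$ on every $V_i^-$ and with weight $1$ on every $V_i^+$. This defines a central subgroup of $G$.

For $z=(W_1,\dots,W_d)\in Z$, define two points $\kappa^-(z)$ and $\kappa^+(z)$ of the grid by
$$\kappa_i^-(z)=\dim(W_i\cap V_i^+)\qquad\text{and}\qquad\kappa_i^+(z)=r-\dim(W_i\cap V_i^-).$$
These two integers are the smallest and the largest weight of a Pl\"ucker coordinate that does not vanish at $W_i$. Since $p_i,q_i\geq r$, every pair of points of the grid with $\kappa_i^-\leq\kappa_i^+$ for all $i$ comes from some $z$. Put
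$$Z^s=\{z\in Z\mid\kappa^-(z)\in S_-\text{ and }\kappa^+(z)\in S_+\}.$$

For $(b,t)\in\Zbb^d\times\Zbb$, let $L(b,t)$ be the line bundle $\mathcal O_Z(b_1,\dots,b_d)$ with its natural $\Cbb^*$-linearization twisted by the character $t$. Its invariant sections are given by the polynomials in the Pl\"ucker coordinates of multidegree $b$ and of weight $t$. Hence, if a positive power of $L(b,t)$ has an invariant section that does not vanish at $z$, then
\begin{equation}\label{eq:ss}
b\cdot\kappa^-(z)\leq t\leq b\cdot\kappa^+(z).
\end{equation}
When all the $b_i$ are positive, the converse holds by the Hilbert--Mumford criterion. In particular, $Z^s$ is both the semistable and the stable locus of $L(2a,2c+1)$.

\begin{defi}
We denote by $\mathbb X=\mathbb X(a,c,r,p,q)$ the geometric quotient $Z^s/\Cbb^*$.
\end{defi}

\begin{prop}\label{prop:quotient}
The variety $\mathbb X$ is a smooth projective spherical $G$-variety. The bundles $L(b,t)$ descend to $\mathbb X$, and this identifies $\Pic(\mathbb X)$ with $\Zbb^d\times\Zbb$. The sections of $L(b,t)$ on $\mathbb X$ are its invariant sections on $Z$.
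\end{prop}

\begin{proof}
The quotient is projective by Geometric Invariant Theory. If $W_i$ is stable under an element $\lambda\neq 1$ of $\Cbb^*$, then it is the sum of its intersections with $V_i^-$ and $V_i^+$. So a point $z$ with non-trivial stabilizer satisfies $\kappa^-(z)=\kappa^+(z)$ and is not in $Z^s$. Hence $Z^s\to\mathbb X$ is a principal $\Cbb^*$-bundle and $\mathbb X$ is smooth.

The open subset of $\Gr(r,V_i)$ where $W_i\cap V_i^+=0$ is the vector bundle over $\Gr(r,V_i^-)$ with fiber $\Hom(U,V_i^+)$ at $U$. A Borel subgroup of $\GL(V_i^-)$ has an open orbit in $\Gr(r,V_i^-)$, and the stabilizer of a point $U$ of this orbit maps onto a Borel subgroup of $\GL(U)$. A Borel subgroup of $\GL(U)\times\GL(V_i^+)$ has an open orbit in $\Hom(U,V_i^+)$, by Gaussian elimination. So $Z$ is spherical, and hence so is $\mathbb X$.

If $z\notin Z^s$, then $\kappa^-(z)\neq 0$ or $\kappa^+(z)\neq(r,\dots,r)$. So some $W_i$ meets $V_i^+$ or $V_i^-$ non-trivially. These conditions have codimension $p_i-r+1\geq 2$ and $q_i-r+1\geq 2$ respectively. Therefore $Z$ and $Z^s$ have the same linearized line bundles, with the same sections. The last two assertions follow by descent.
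\end{proof}

\subsection{The Mori cone}

For $\kappa\in\Zbb^d$, define $\gamma_\kappa\in N_1(\mathbb X)$ by
$$\gamma_\kappa\cdot L(b,t)=t-b\cdot\kappa.$$
We identify $N_1(\mathbb X)$ with $\Zbb^d\times\Zbb$ in such a way that $\gamma_\kappa=(\kappa,1)$.

\begin{prop}\label{prop:mori}
The cone $\NE(\mathbb X)$ is generated by the $\gamma_\kappa$ with $\kappa\in S_-$ and the $-\gamma_\kappa$ with $\kappa\in S_+$. The vectors $(\kappa,1)$, with $\kappa\in\Nbb^d$ and $a\cdot\kappa=c$, generate a face of it.
\end{prop}

\begin{proof}
For the first assertion, we have to show that $L(b,t)$ is ample on $\mathbb X$ if and only if
\begin{equation}\label{eq:ample}
b\cdot\kappa<t\quad\text{for all }\kappa\in S_-\qquad\text{and}\qquad b\cdot\kappa>t\quad\text{for all }\kappa\in S_+.
\end{equation}

Suppose that \eqref{eq:ample} holds. Then $0<t<rb_i$ for all $i$, so $L(b,t)$ is ample on $Z$. By \eqref{eq:ss}, its semistable locus is $Z^s$. So it descends to an ample bundle on $\mathbb X$.

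Conversely, suppose that $L(b,t)$ is ample on $\mathbb X$. A power of it is globally generated, so \eqref{eq:ss} holds for every $z\in Z^s$, by Proposition~\ref{prop:quotient}. For $\kappa\in S_-$, choose $z$ with $\kappa^-(z)=\kappa$ and $\kappa^+(z)=(r,\dots,r)$. For $\kappa\in S_+$, choose $z$ with $\kappa^-(z)=0$ and $\kappa^+(z)=\kappa$. These points lie in $Z^s$, and they give the inequalities \eqref{eq:ample} in their weak form. Since the ample cone is open, the inequalities are strict.

It follows that $L(a,c)$ is nef. The generators of $\NE(\mathbb X)$ on which it vanishes are the $\gamma_\kappa$ with $\kappa$ in the grid and $a\cdot\kappa=c$. Since $r>c$, all the solutions of this equation in $\Nbb^d$ lie in the grid.
\end{proof}

\begin{ex}\label{ex:small}
\leavevmode
\begin{enumerate}
\item Let $d=1$, $a=1$ and $c\leq r-2$. The nef cone is generated by $L(1,c)$ and $L(1,c+1)$. Both are big, since $L(1,0)$ and $L(1,r)$ are effective. So $\mathbb X$ has Picard number two and, unlike the varieties of \cite{Pas20}, it has no Mori fibration.
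\item Let $d=2$ and $a=(1,1)$. Then $\rho=3$, and $\NE(\mathbb X)$ has a face with primitive generators $(c,0,1)$ and $(0,c,1)$. They span a subgroup of index $c$ in the lattice of their plane. So for $c\geq 2$, the nef cone is not generated by a basis of $\Pic(\mathbb X)$.
\item Let $d=3$, $a=(3,5,1)$ and $c=24$. Then $\rho=4$, and $\NE(\mathbb X)$ has a facet that is the cone over the pentagon with vertices $(0,0,24)$, $(8,0,0)$, $(3,3,0)$, $(1,4,1)$ and $(0,4,4)$.
\end{enumerate}
\end{ex}

\subsection{The Fano condition}

The Mori cone does not depend on $p$ and $q$, but the canonical class does.

\begin{prop}\label{prop:fano}
We have $-K_{\mathbb X}=L\bigl(p+q,\ r(q_1+\dots+q_d)\bigr)$. If $d\geq 2$, then for any $a$ and $c$ one can choose $r$, $p$ and $q$ so that $\mathbb X$ is Fano and
$$\dim\mathbb X\leq d(c+2)^3(a_1+\dots+a_d).$$
\end{prop}

\begin{proof}
Since $Z^s\to\mathbb X$ is a principal $\Cbb^*$-bundle, $-K_{\mathbb X}$ is the descent of $-K_Z=\mathcal O_Z(p+q)$ with its tangent linearization. To identify this linearization, take a fixed point with $W_i\subset V_i^-$ for all $i$. There the fiber of $L(b,t)$ has weight $t$. The tangent space $\bigoplus_i\Hom(W_i,V_i/W_i)$ has the weight $1$ with multiplicity $r\sum q_i$, and its other weights are $0$. This gives the formula.

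Now put $r=c+1$ and $h=d(r+1)$. Choose
$$q_1=hc+1-(d-1)(r+1),\qquad q_2=\dots=q_d=r+1,\qquad p_i=rha_i-q_i.$$
Then $q_1\geq r+2$ and $p_1\geq h-1+(d-1)(r+1)>r$. For $i\geq 2$ we have $p_i\geq rh-r-1>r$. So these values are allowed, and
$$-K_{\mathbb X}=L(rha,\ rhc+r).$$
This class satisfies \eqref{eq:ample}, because $0<r<rh$. Finally, $\dim\mathbb X\leq r\sum(p_i+q_i)=r^2h\sum a_i$, which gives the stated bound.
\end{proof}

\section{Proofs of Theorems~\ref{th:universal} and~\ref{th:many}}\label{sec:proofs}

Propositions~\ref{prop:mori} and~\ref{prop:fano} reduce both theorems to statements about the finite sets
$$\mathcal K(a,c)=\{\kappa\in\Nbb^d\mid a\cdot\kappa=c\},$$
where $a_1,\dots,a_d$ and $c$ are positive integers. Statements of this kind are known in integer programming. We include proofs in the form that we need.

\subsection{Proof of Theorem~\ref{th:universal}}

It is enough to find $a$ and $c$ with $\mathcal K(a,c)=\Pi\cap\Zbb^d$. This is the aggregation of equations, which goes back to Mathews \cite{Mat97}.

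The set $\Pi$ is bounded and non-empty, so the homogeneous part of its system has no non-zero solution in $\Rbb^d_{\geq 0}$. By Gordan's theorem, some integer combination of its equations reads $u\cdot x=\beta$, with all $u_i>0$. We have $\beta>0$, since $\Pi$ contains a non-zero point. The set $\mathcal K(u,\beta)$ is finite. So a general integer combination $v\cdot x=w$ of the equations of $\Pi$ fails at every point of $\mathcal K(u,\beta)\setminus\Pi$.

Put $a=Ru+v$ and $c=R\beta+w$ for a large integer $R$. These are positive, and $\Pi\cap\Zbb^d\subset\mathcal K(a,c)$. Let $C=\max_i|v_i|$ and $\kappa\in\Nbb^d$. For $R$ large enough, independently of $\kappa$:
\begin{itemize}[label=$\ast$]
\item if $u\cdot\kappa\geq\beta+1$, then $a\cdot\kappa\geq(R-C)(\beta+1)>c$;
\item if $u\cdot\kappa\leq\beta-1$, then $a\cdot\kappa\leq(R+C)(\beta-1)<c$.
\end{itemize}
So any $\kappa\in\mathcal K(a,c)$ satisfies $u\cdot\kappa=\beta$, hence also $v\cdot\kappa=w$, and it lies in $\Pi$.\qed

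\subsection{Proof of Theorem~\ref{th:many}}

The use of units in the next lemma is borrowed from B\'ar\'any, Howe and Lov\'asz \cite{BHL92}.

\begin{lem}\label{lem:knapsack}
Let $d\geq 3$. There exists $C>0$ with the following property. For every large enough real number $T$, there are positive integers $a_1,\dots,a_d,c\leq T^C$ such that $\Conv\mathcal K(a,c)$ has at least $C^{-1}(\log T)^{d-2}$ vertices.
\end{lem}

\begin{proof}
Put $m=d-1$ and fix a totally real number field of degree $m$. Its real embeddings $x_1,\dots,x_m$ identify its ring of integers with a lattice $\Lambda\subset\Rbb^m$. Let $\Lambda^*$ be the dual lattice. We write $\|\ell\|$ for the largest absolute value of a coefficient of a linear form $\ell$ in the $x_i$. Implied constants depend only on the field.

\medskip
\noindent\textbf{Step 1: many vertices.} Let $\Lambda_+$ be the set of points of $\Lambda$ with positive coordinates. Let $U_T$ be the set of units whose coordinates all lie in $[T^{-1},T]$. By Dirichlet's unit theorem, $|U_T|$ is at least a positive constant times $(\log T)^{m-1}$.

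Let $\varepsilon\in U_T$ and $x\in\Lambda_+$. Then $\prod\varepsilon_i=1$ and $\prod x_i\geq 1$. The inequality of arithmetic and geometric means gives $\sum x_i/\varepsilon_i\geq m$, with equality only for $x=\varepsilon$. So $\varepsilon$ is a vertex of the convex hull of any finite subset of $\Lambda_+$ that contains it. It remains to identify some $\mathcal K(a,c)$, by an affine map, with a set lying between $U_T$ and $\Lambda_+$.

\medskip
\noindent\textbf{Step 2: a rational cone.} Put $\eta=1/(2mT^2)$ and $\lambda_i=x_i-\eta(x_1+\dots+x_m)$. Choose an integer $R_0=O(T^2)$ and forms $u_1,\dots,u_m\in\Lambda^*$ such that $\|u_i/R_0-\lambda_i\|\leq\eta/4$. For large $T$ these forms are linearly independent. So there is a basis $e_1,\dots,e_m$ of $\Lambda^*$ such that
$$u_i\in\Zbb e_1+\dots+\Zbb e_i\qquad\text{and}\qquad e_i\in[0,1]u_1+\dots+[0,1]u_i.$$
Choose an integer $R_1=O(T^2)$ such that $R=R_0R_1$ satisfies $\|e_i\|\leq R\eta/4$ for all $i$. Put
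$$\ell_i=R_1u_i+e_{i+1}\quad(i<m)\qquad\text{and}\qquad\ell_m=R_1u_m.$$
Then $e_1,\ell_1,\dots,\ell_{m-1}$ is a basis of $\Lambda^*$, by triangularity. Moreover
$$\ell_i/R=x_i-\sum_j\eta_{ij}x_j\qquad\text{with }\eta/2\leq\eta_{ij}\leq 3\eta/2.$$
On $U_T$ we have $\ell_i/R\geq T^{-1}-\frac32\eta mT>0$.

For large $T$, the matrix $I-(\eta_{ij})$ has inverse $\sum_{k\geq 0}(\eta_{ij})^k$. This inverse has positive entries, and its column sums are at most $2$. So a point of $\Lambda$ at which $\ell_1,\dots,\ell_m$ are positive lies in $\Lambda_+$. It also follows that $e_1=\sum t_i\ell_i$ with $|t_i|\leq\eta/2<1$.

\medskip
\noindent\textbf{Step 3: one equation.} Put
$$\ell_d=e_1-(\ell_1+\dots+\ell_m)=-\sum_{i=1}^m(1-t_i)\ell_i.$$
There is thus a relation $a_1\ell_1+\dots+a_d\ell_d=0$ with coprime positive integers $a_i$. The forms $\ell_1,\dots,\ell_d$ generate $\Lambda^*$. Hence they define an isomorphism from $\Lambda$ onto $\{\kappa\in\Zbb^d\mid a\cdot\kappa=0\}$.

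Let $H$ be the maximum of $-\ell_d$ on $U_T$, and put $c=a_dH-(a_1+\dots+a_m)$. The affine map
$$x\longmapsto(\ell_1(x)-1,\dots,\ell_m(x)-1,\ \ell_d(x)+H)$$
is a bijection from $\Lambda$ onto $\{\kappa\in\Zbb^d\mid a\cdot\kappa=c\}$. By Step~2, the preimage of $\Nbb^d$ lies between $U_T$ and $\Lambda_+$. Since $U_T$ has more than one element, we have $c>0$.

Finally, $\|\ell_i\|=O(T^4)$. So $a_i=O(T^{4m})$ by Cramer's rule, $H=O(T^5)$, and $c=O(T^{4m+5})$.
\end{proof}

Now let $\rho\geq 4$ and $d=\rho-1$. Take $a$ and $c$ as in Lemma~\ref{lem:knapsack}, and take $r$, $p$ and $q$ as in Proposition~\ref{prop:fano}. By Propositions~\ref{prop:quotient} and~\ref{prop:fano}, $\mathbb X$ is a smooth Fano spherical variety of Picard number $\rho$. Its dimension is at most $T^{5C}$ for large $T$.

By Proposition~\ref{prop:mori}, each vertex of $\Conv\mathcal K(a,c)$ gives an extremal ray of a face of $\NE(\mathbb X)$, hence an extremal ray of $\NE(\mathbb X)$. So $\mathbb X$ has at least $C^{-1}(\log T)^{\rho-3}$ extremal rays. Taking $T=n^{1/(5C)}$ proves Theorem~\ref{th:many}.\qed

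\begin{thebibliography}{BHL92}

\bibitem[AB04]{AB04} V.~Alexeev and M.~Brion, \emph{Stable reductive varieties II: projective case}, Adv. Math. \textbf{184} (2004), 380--408.

\bibitem[BHL92]{BHL92} I.~B\'ar\'any, R.~Howe and L.~Lov\'asz, \emph{On integer points in polyhedra: a lower bound}, Combinatorica \textbf{12} (1992), 135--142.

\bibitem[Bat91]{Bat91} V.~V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem[Bri89]{Bri89} M.~Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. \textbf{58} (1989), 397--424.

\bibitem[Bri93]{Bri93} M.~Brion, \emph{Vari\'et\'es sph\'eriques et th\'eorie de Mori}, Duke Math. J. \textbf{72} (1993), 369--404.

\bibitem[Bri97]{Bri97} M.~Brion, \emph{Curves and divisors in spherical varieties}, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 21--34.

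\bibitem[CP17]{CP17} S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries II}, Canad. J. Math. \textbf{69} (2017), 767--789.

\bibitem[FHN18]{FHN18} A.~Fahrner, J.~Hausen and M.~Nicolussi, \emph{Smooth projective varieties with a torus action of complexity 1 and Picard number 2}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{18} (2018), 611--651.

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Kle88]{Kle88} P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. \textbf{35} (1988), 254--266.

\bibitem[Kno91]{Kno91} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, in: Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[Lun01]{Lun01} D.~Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

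\bibitem[Mat97]{Mat97} G.~B. Mathews, \emph{On the partition of numbers}, Proc. London Math. Soc. \textbf{28} (1897), 486--490.

\bibitem[Pas09]{Pas09} B.~Pasquier, \emph{On some smooth projective two-orbit varieties with Picard number 1}, Math. Ann. \textbf{344} (2009), 963--987.

\bibitem[Pas20]{Pas20} B.~Pasquier, \emph{Smooth projective horospherical varieties of Picard group $\Zbb^2$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art.~4.

\bibitem[Rub70]{Rub70} D.~S. Rubin, \emph{On the unlimited number of faces in integer hulls of linear programs with a single constraint}, Oper. Res. \textbf{18} (1970), 940--946.

\bibitem[Ruz11]{Ruz11} A.~Ruzzi, \emph{Smooth projective symmetric varieties with Picard number one}, Internat. J. Math. \textbf{22} (2011), 145--177.

\bibitem[SZ98]{SZ98} V.~N. Shevchenko and N.~Yu. Zolotykh, \emph{Lower bounds for the complexity of learning half-spaces with membership queries}, in: Algorithmic Learning Theory, Lecture Notes in Comput. Sci. \textbf{1501}, Springer, 1998, 61--71.

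\bibitem[Tha99]{Tha99} M.~Thaddeus, \emph{Complete collineations revisited}, Math. Ann. \textbf{315} (1999), 469--495.

\bibitem[Tim11]{Tim11} D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\end{thebibliography}

\end{document}
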